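\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[NLS equation for orthonormal functions]{The nonlinear Schr\"odinger equation for orthonormal functions: ground states for all particle numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier, Lewin and Nazar conjectured that the focusing NLS energy of $N$ orthonormal functions satisfies strict binding inequalities for all $N$ when $1<p<\min(2,1+2/d)$. In dimension one we prove this for $p\le5/3$ and on an interval $2-\delta_0<p<2$ which does not depend on $N$. The main tool is an exact formula which controls the interaction of two clusters with different decay rates. In every even dimension we also show that the equation has a ground state, not necessarily a minimiser, for all $N$ and in the whole range $1<p<1+2/d$.
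\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Ground states for orthonormal functions}
Let $d\ge1$ and $1<p<1+2/d$. We study the fermionic nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
\big(-\Delta-\rho^{p-1}\big)u_j=\mu_ju_j,\qquad \rho=\sum_{j=1}^N|u_j|^2,
\end{equation}
where $u_1,\dots,u_N\in H^1(\R^d,\C)$ are orthonormal in $L^2(\R^d)$. Following Gontier, Lewin and Nazar~\cite[Def.~1]{GLN}, we call a solution a \emph{ground state} when $\mu_1<\mu_2\le\dots\le\mu_N\le0$ are the $N$ lowest eigenvalues of $-\Delta-\rho^{p-1}$. Ground states are obtained in particular from the minimisers of
\[
\boxed{J(N)=\inf\big\{\cE(u)\ :\ \langle u_j,u_k\rangle=\delta_{jk}\big\},\qquad
\cE(u)=\sum_{j=1}^N\int_{\R^d}|\nabla u_j|^2-\frac1p\int_{\R^d}\rho^p.}
\]
A minimiser exists if the \emph{binding inequalities} hold:
\begin{equation}\label{eq:binding}
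J(N)<J(k)+J(N-k),\qquad k=1,\dots,N-1.
\end{equation}

Conjecture~2 of~\cite{GLN} states that~\eqref{eq:binding} is true for all $N$ when $1<p<\min(2,1+2/d)$. That paper proves it for all $N$ when $p<p_c(d)$, with the numerical bounds $p_c(1)>1.614$, $p_c(2)>1.530$ and $p_c(3)>1.444$. For the other exponents it obtains an infinite sequence of $N$'s.

In dimension one the threshold $p=2$ cannot be crossed. Indeed, $J(N)=NJ(1)$ at $p=2$~\cite[Thm.~7]{FGL}. By~\cite[Rem.~14]{FGL}, the same equality for $2<p<3$ follows from the one-dimensional Lieb--Thirring conjecture, proved in the recent preprints~\cite{RS,OAI}. Below the threshold, the closest result to ours is due to Chen, Guo, Luo and Wei~\cite[Thm.~1.6]{CGLW}. They show that for each \emph{fixed} $N$ there is $\delta_N>0$ such that $J(N)$ has a minimiser for $2-\delta_N<p<2$. Since $\delta_N$ depends on $N$, this gives no new exponent at which all the $J(N)$ are attained.

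\subsection{Main results}
Our first result gives binding for all $N$ simultaneously, on an interval of exponents ending at the optimal threshold.

\begin{theorem}[Binding for all $N$ in dimension one]\label{thm:1D}
Let $d=1$. There is an absolute constant $\delta_0>0$ such that, if
\[
1<p\le\frac53\qquad\text{or}\qquad 2-\delta_0<p<2,
\]
then~\eqref{eq:binding} holds for every $N\ge2$. In particular, $J(N)$ has a minimiser for every $N$, which is a ground state of~\eqref{eq:NLS}.
\end{theorem}

The second result settles the existence of ground states in even dimensions, in the whole subcritical range.

\begin{theorem}[Ground states for all $N$ and all $p$ in even dimensions]\label{thm:even}
Let $d\ge2$ be even and $1<p<1+2/d$. For every $N\ge1$, equation~\eqref{eq:NLS} has a ground state with $\mu_N<0$. It minimises $\cE$ among the orthonormal systems whose density is invariant under the rotations $x\mapsto e^{i\theta}x$ of $\R^d=\C^{d/2}$.
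\end{theorem}

Finally, let $\cN$ be the set of the integers for which~\eqref{eq:binding} holds, with $1\in\cN$. The proof of~\cite[Thm.~4]{GLN} provides at least $\log_2X$ elements of $\cN$ up to $X$. A short addition to it gives a power of $X$.

\begin{theorem}[Boundedly many clusters]\label{thm:clusters}
Let $d\ge1$ and $1<p<\min(2,1+2/d)$. There is $K=K(d,p)$ such that every $N\ge1$ can be written as $N=n_1+\dots+n_k$ with $k\le K$, $n_i\in\cN$ and $J(N)=\sum_iJ(n_i)$. In particular, $\#(\cN\cap[1,X])\ge X^{1/K}-1$ for all integers $X\ge1$.
\end{theorem}

These results fall short of the full conjecture. We do not compute $\delta_0$, and binding for all $N$ remains open for $5/3<p\le2-\delta_0$ in dimension one. For $d\ge2$ we do not enlarge the range in which~\eqref{eq:binding} is known for all $N$, and we do not claim that the ground states of Theorem~\ref{thm:even} minimise $J(N)$.

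\subsection{Comments and ideas of proof}
Most of the paper concerns Theorem~\ref{thm:1D} for $p=2-\delta$ with $\delta$ small. Write $\mu_j=-\kappa_j^2$. It is shown in~\cite{GLN} that two distant minimisers, whose slowest decay rates are $\kappa\le\kappa_N$, attract each other if $\kappa>(p-1)\kappa_N$. This condition becomes very restrictive as $p\to2$. It is verified in~\cite{CGLW} by an expansion around $N$ solitons, with constants depending on $N$.

We prove instead that the clusters also attract when the condition \emph{fails}. Their interaction is then bounded from above by $e^{-2\kappa R}$ times a quadratic form $q$, where $R$ is their distance. In $q$, the nonlinear attraction and the cost of orthogonality are of the same order, and they cancel exactly for the optimal trial function at $p=2$. To capture this cancellation we use the identity
\[
[H,A]=(\rho^{p-1}-c\rho)',\qquad H=-\partial_x^2-\rho^{p-1},\qquad A=\partial_x+\frac c4\,\mathrm{sgn}(x-y)\gamma(x,y),
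\]
where $\gamma(x,y)=\sum_ju_j(x)u_j(y)$ and the last term of $A$ is an integral kernel. Identities of this kind underlie Mel'nikov's KdV equation with self-consistent sources~\cite{Mel}, and related constants of motion are used at $p=2$ in~\cite{FGL,CGLW}. For a suitable $c$ the commutator is of order $\delta$. Taking for trial function an eigenfunction of $A$ modulo the range of $\gamma$, we obtain an exact formula for $q$ (Lemma~\ref{lem:identity}). It gives $q<0$ as soon as all the decay rates are close to $1/4$, at no particular speed. We deduce this last property, uniformly in $N$, from a localised version of the sharp Lieb--Thirring inequality with exponent $3/2$.

Theorem~\ref{thm:even} is much simpler. The circle group has no fixed point in $\C^{d/2}\setminus\{0\}$, which restores compactness as in~\cite{Lions82}. It is also abelian, so a degenerate eigenspace can be partly filled without breaking the symmetry of the density.

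\section{Proof of Theorems~\ref{thm:1D} and~\ref{thm:clusters}}

\subsection{Properties of minimisers}
For an operator $0\le\gamma\le1$ with density $\rho_\gamma$, set $\cE(\gamma)=\Tr(-\Delta\gamma)-\frac1p\int\rho_\gamma^p$. Let $J(\lambda)$ be the infimum of $\cE$ under the constraint $\Tr\gamma=\lambda$. We use the following facts from~\cite[Lemmas~11, 12, 19, Theorem~14, Propositions~16, 20]{GLN}.
\begin{itemize}
\item[(F1)] At integers, $J(\lambda)$ agrees with the previous definition. The function $J$ is continuous, subadditive, and concave between consecutive integers. For $\lambda>0$ we have $-C(d,p)\lambda\le J(\lambda)<0$.
\item[(F2)] If~\eqref{eq:binding} holds, then $J(N)$ has a minimiser.
\item[(F3)] If $J(N)$ has a minimiser, then it has one which is a real ground state, with $\mu_j=-\kappa_j^2$, $|u_j|+|\nabla u_j|\le C_je^{-\kappa_j|x|}$ and
\begin{equation}\label{eq:Fermi}
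|J(1)|\le\kappa_N^2\le\frac{2p-d(p-1)}{2-d(p-1)}\,\frac{|J(N)|}{N}.
\end{equation}
In this section, ``minimiser'' always means one of this form.
\item[(F4)] If $J(N)$ and $J(M)$ have minimisers whose last rates satisfy
\[
\min(\kappa_N,\kappa'_M)>(p-1)\max(\kappa_N,\kappa'_M),
\]
then $J(N+M)<J(N)+J(M)$.
\end{itemize}

Until the end of Section~\ref{sec:end} we take $d=1$ and $1<p<2$. A minimiser is viewed as a map $u:\R\to\R^N$, and we write
\[
\rho=|u|^2>0,\qquad V=\rho^{p-1},\qquad H=-\partial_x^2-V,\qquad\gamma=\sum_j|u_j\rangle\langle u_j|,\qquad\delta=2-p.
\]
The eigenvalues are simple, so $\kappa_1>\dots>\kappa_N>0$.

\begin{lemma}[Pointwise bounds]\label{lem:pointwise}
We have $\rho\le1$, $\kappa_1^2\le\|V\|_\infty\le\min(1,p\kappa_1^2)$ and $|\rho'|\le2\kappa_1\rho$.
\end{lemma}

\begin{proof}
For the first bound we argue as in~\cite{EF}. The function $f=\gamma(\cdot,x)$ satisfies $f(x)=\|f\|^2=\rho(x)$ and $\langle f,Hf\rangle\le0$. Hence
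\[
\rho(x)^2\le\|f\|\|f'\|\le\rho(x)\|\rho\|_\infty^{(p-1)/2},
\]
which gives $\rho\le1$. The inequality $\kappa_1^2\le\|V\|_\infty$ is clear. The other bounds follow from
\[
|u'|^2+\frac{\rho^p}p=\sum_j\kappa_j^2u_j^2\le\kappa_1^2\rho,
\]
where the two sides of the equality have the same derivative and vanish at infinity.
\end{proof}

\subsection{The multipliers for $p$ close to $2$}

\begin{proposition}[Uniform convergence of the multipliers]\label{prop:multipliers}
For every $\varepsilon>0$ there is $\delta_\varepsilon>0$ such that, for $0<\delta<\delta_\varepsilon$, all $N\ge1$ and all minimisers of $J(N)$,
\[
\max_{1\le j\le N}\Big|\kappa_j-\frac14\Big|\le\varepsilon.
\]
\end{proposition}

We may assume $p\ge3/2$. For $0\le t\le1$ we then have
\begin{equation}\label{eq:p2}
0\le t^{p-1}-t\le\delta\sqrt t\log\frac1t\le\frac{2\delta}e,\qquad 0\le\frac{t^p}p-\frac{t^2}2\le\delta t.
\end{equation}
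In particular, the trial function $8^{-1/2}/\cosh(x/4)$ gives $J(1)\le-1/48$, so that $\kappa_j^2\ge1/48$ by~\eqref{eq:Fermi}. We introduce
\[
\Phi(k)=\frac83k^3-k^2+\frac1{48}=\frac{(4k-1)^2(8k+1)}{48},\qquad k\ge0.
\]

\begin{lemma}[Local energy bound]\label{lem:local}
Let $\vartheta\in C_c^\infty(\R,[0,\pi/2])$ with $|\vartheta'|\le1$. Set $\chi=\sin\vartheta$, $S=\{0<\chi<1\}$, $W=\chi^2\rho$ and $\lambda=\int W$. Let $-k_i^2$ be the negative eigenvalues of $h=-\partial_x^2-W$. There are numbers $g_i\in[0,1]$ with $\sum_ig_i\le\lambda$ such that
\begin{equation}\label{eq:local}
\sum_i\Big(g_i\Phi(k_i)+\frac83(1-g_i)k_i^3\Big)+\frac1{48}\Big(\lambda-\sum_ig_i\Big)\le\delta\lambda+2\int_S\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\chi=\cos\vartheta$. The IMS formula and $\rho\le1$ give
\[
\cE(\chi\gamma\chi)+\cE(\tilde\chi\gamma\tilde\chi)\le J(N)+2\int_S\rho.
\]
For $t\in[0,N]$ we have $J(N-t)+tJ(1)\ge J(N)$. This holds at integers by subadditivity, and in between by concavity. Therefore
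\[
\cE(\tilde\chi\gamma\tilde\chi)\ge J(N-\lambda)\ge J(N)+\frac\lambda{48}.
\]
Let $g_i$ be the expectation of $\chi\gamma\chi$ in the $i$th normalised eigenfunction of $h$. By~\eqref{eq:p2} and the sharp inequality $\sum_ik_i^3\le\frac3{16}\int W^2$ from~\cite{LT},
\[
\cE(\chi\gamma\chi)\ge\Tr(h\chi\gamma\chi)+\frac12\int W^2-\delta\lambda\ge-\sum_ig_ik_i^2+\frac83\sum_ik_i^3-\delta\lambda.
\]
The three estimates together give~\eqref{eq:local}.
\end{proof}

\begin{lemma}[The density is often small]\label{lem:dips}
For every $r>0$ there is $\ell_r$ such that, for $\delta$ small enough depending only on $r$, every interval of length $\ell_r$ contains a point where $\rho\le r$.
\end{lemma}

\begin{proof}
Assume that $\rho>r$ on $[a,a+\ell]$. We apply Lemma~\ref{lem:local} with $\chi$ equal to $1$ on this interval and supported in $[a-2,a+\ell+2]$. Then $r\ell\le\lambda\le\ell+4$ and $\int_S\rho\le4$.

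We count the eigenvalues of $h$ near $-1/16$ by an argument of Bourgain and Klein~\cite{BK}. Choose $n\le r(\ell+4)/4+2$ points $x_1<\dots<x_n$, with spacing $4/r$, such that $W$ is supported in $[x_1,x_n]$. Suppose that $|k_i^2-1/16|\le\omega$ for more than $2n$ indices. Some normalised combination $f$ of the corresponding eigenfunctions then satisfies $f=f'=0$ at all the $x_m$, and $F=(h+1/16)f$ has norm at most $\omega$.

On each $(x_m,x_{m+1})$, Gronwall's lemma and $0\le W\le1$ give $\|f\|_{L^2}\le C_r\|F\|_{L^2}$. On each of the two remaining half-lines we have $\int fF=\int(f'^2+f^2/16)$, hence $\|f\|_{L^2}\le16\|F\|_{L^2}$. Thus $1\le\max(C_r,16)\,\omega$. We fix $\omega=\omega(r)$ so small that this is false. At most $2n$ indices then satisfy $|k_i^2-1/16|\le\omega$.

Let $c_r\in(0,1/48]$ be a lower bound for $\Phi$ on $\{|k^2-1/16|>\omega\}$. From~\eqref{eq:local} we get
\[
r\ell\le\lambda\le\frac{r(\ell+4)}2+4+\frac{\delta(\ell+4)+8}{c_r}.
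\]
For $\delta\le rc_r/4$ this bounds $\ell$ in terms of $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multipliers}]
Let $R\ge1$ and $r=e^{-4R}$. For small $\delta$, Lemma~\ref{lem:dips} provides points $(a_m)_{m\in\Z}$ with
\[
\rho(a_m)\le r,\qquad 2R\le a_{m+1}-a_m\le2R+\ell_r.
\]
Since $|\rho'|\le2\rho$, we have $\rho\le e^{-2R}$ on $[a_m-R,a_m+R]$. Take functions $\chi_m$ as in Lemma~\ref{lem:local}, supported in $[a_m-R,a_{m+1}+R]$, with $\sum_m\chi_m^2=1$ and $|\chi_m'|+|\chi_m''|\le C/R$. By~\eqref{eq:local}, every negative eigenvalue $-k^2$ of $h_m=-\partial_x^2-\chi_m^2\rho$ satisfies
\begin{equation}\label{eq:localspec}
\min\Big(\Phi(k),\frac83k^3\Big)\le\delta(4R+\ell_r)+8Re^{-2R}.
\end{equation}
Next,
\[
(h_m+\kappa_j^2)\chi_mu_j=(V-\chi_m^2\rho)\chi_mu_j-2\chi_m'u_j'-\chi_m''u_j.
\]
On the support of $\chi_m$ we have $|V-\chi_m^2\rho|\le\delta+e^{-2R}$ by~\eqref{eq:p2}. Since $\|u_j'\|^2\le\|V\|_\infty\le1$ and $\sum_m\|\chi_mu_j\|^2=1$, we obtain
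\[
\sum_m\|(h_m+\kappa_j^2)\chi_mu_j\|^2\le C^2\Big(\delta+\frac1R\Big)^2\sum_m\|\chi_mu_j\|^2
\]
with an absolute constant $C$. So $-\kappa_j^2$ lies within $C(\delta+1/R)$ of the spectrum of some $h_m$. Taking first $R$ large and then $\delta$ small, independently of $N$ and $j$, we see from~\eqref{eq:localspec} that $-\kappa_j^2$ is as close as we wish to $\{-1/16\}\cup[0,\infty)$. The half-line is excluded because $\kappa_j^2\ge1/48$.
\end{proof}

\subsection{A criterion for binding}
Let $u$ and $v$ be minimisers of $J(N)$ and $J(M)$, with respective rates $\kappa_j$ and $\kappa_k'$. The notation $\rho,V,H,\gamma$ refers to $u$. We assume that
\[
\kappa:=\kappa_M'<\kappa_N,\qquad\text{and set}\qquad m_j=\kappa_j^2-\kappa^2>0.
\]
On the space $\mathcal X=\R e^{\kappa x}+H^1(\R,\R)$ we define
\[
\boxed{q(w)=\int_\R(w'-\kappa w)^2-\int_\R Vw^2+\sum_{j=1}^Nm_j\Big(\int_\R u_jw\Big)^2\in[-\infty,\infty).}
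\]

\begin{proposition}[Binding for different decay rates]\label{prop:criterion}
If $q(w)<0$ for some $w\in\mathcal X$, then $J(N+M)<J(N)+J(M)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Normalisation of $w$.}
If $\int Ve^{2\kappa x}=\infty$, then $q=-\infty$ on $\mathcal X\setminus H^1$. Otherwise $q$ is a quadratic form, and after a small perturbation we may assume $w\notin H^1$. An integration by parts gives
\[
\int(w'-\kappa w)(u_j'-\kappa u_j)-\int Vwu_j=-m_j\int u_jw,
\]
so adding a multiple of $u_j$ to $w$ does not change $q(w)$. In both cases we find $\phi\in H^1$ such that
\begin{equation}\label{eq:w}
w=e^{\kappa x}+\phi,\qquad\int u_jw=0\ \text{ for all $j$},\qquad\int(\phi'^2+\kappa^2\phi^2)<\int Vw^2.
\end{equation}

\emph{Step 2: The trial state.}
Let $v_k^R=v_k(\cdot-R)$, $U_R=|v^R|^{2p-2}$ and $H_R=-\partial_x^2-U_R$. All the limits below are for $R\to\infty$. Since the potential is integrable, $e^{-\kappa x}v_M(x)$ has a limit $a\ne0$ at $-\infty$. Set $t=ae^{-\kappa R}$. Then
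\[
t^{-1}v_k^R(x)\to\delta_{kM}e^{\kappa x}\ \text{ pointwise},\qquad|t^{-1}v_k^R(x)|\le Ce^{\kappa x}.
\]
Define
\[
f_k=(1-\gamma)\big(v_k^R+t\delta_{kM}\phi\big)=:v_k^R+tr_k,\qquad k=1,\dots,M.
\]
By~\eqref{eq:w} and dominated convergence, which applies because $\kappa<\kappa_N$, we have $r_k\to\delta_{kM}\phi$ in $H^1$. Since $v_k^R\rightharpoonup0$, the Gram matrix of the $f_k$ is $G=1+o(t)$. Let $\Pi$ be the orthogonal projection onto their span. Then $\gamma+\Pi$ is a projection of rank $N+M$.

We have $\Tr(H_R\Pi)+\sum_k\kappa_k'^2=\Tr(G^{-1}B)$, where
\[
B_{kl}=\langle f_k,(H_R+\kappa_l'^2)f_l\rangle
=t(\kappa_l'^2-\kappa_k'^2)\langle v_k^R,r_l\rangle+t^2\langle r_k,(H_R+\kappa_l'^2)r_l\rangle.
\]
Thus $B=o(t)$ and $\Tr(G^{-1}B)=\Tr B+o(t^2)$. Since $U_R$ is bounded and tends to $0$ pointwise,
\begin{equation}\label{eq:trace}
\Tr(H_R\Pi)=-\sum_k\kappa_k'^2+t^2\int(\phi'^2+\kappa^2\phi^2)+o(t^2).
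\end{equation}

\emph{Step 3: The energy.}
As in~\cite{FGL2}, it is convenient to work with potentials. Let $p'=p/(p-1)$ and $Y=\max(V,U_R)$. We use Young's inequality $-s^p/p\le-sY+Y^{p'}/p'$ for $s=\rho+\rho_\Pi$, together with $Y^{p'}\le V^{p'}+U_R^{p'}$. Note that $J(N)=-\sum_j\kappa_j^2+\int V^{p'}/p'$, and similarly for $J(M)$. With~\eqref{eq:trace} we obtain
\[
\cE(\gamma+\Pi)\le J(N)+J(M)+t^2\int(\phi'^2+\kappa^2\phi^2)-\int(V-U_R)_+\rho_\Pi+o(t^2).
\]
Here $\rho_\Pi\ge f_M^2/\|f_M\|^2$, with $\|f_M\|\to1$ and $f_M/t\to w$ pointwise. Fatou's lemma gives
\[
\liminf t^{-2}\int(V-U_R)_+\rho_\Pi\ge\int Vw^2.
\]
By~\eqref{eq:w}, $\cE(\gamma+\Pi)<J(N)+J(M)$ for large $R$.
\end{proof}

\subsection{Proof of attraction}
We keep the notation of the previous subsection. For $c>0$, consider the linear system
\begin{equation}\label{eq:ODE}
w'=\kappa w-\frac c2\,u\cdot z,\qquad z'=wu,
\end{equation}
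with unknowns $w:\R\to\R$ and $z:\R\to\R^N$.

\begin{lemma}[An exact formula]\label{lem:identity}
Assume $\int Ve^{2\kappa x}<\infty$ and set $\eta=V-c\rho$. For every solution of~\eqref{eq:ODE}, we have $w\in\mathcal X$, the limits $z^\pm=z(\pm\infty)$ exist, and
\begin{align}
2\kappa\int_{-\infty}^0w^2&=w(0)^2+\frac c2\big(|z(0)|^2-|z^-|^2\big),\label{eq:mass}\\
2\kappa\,q(w)&=\int_\R\eta'w^2+\sum_jm_j\Big(2\kappa(z_j^+-z_j^-)^2-\frac c2\big((z_j^+)^2-(z_j^-)^2\big)\Big).\label{eq:exact}
\end{align}
\end{lemma}

\begin{proof}
Set $\theta=\frac c2u\cdot z$ and $\Theta=w^2+\frac c2|z|^2$. Then $\Theta'=2\kappa w^2$. It follows that, on $(-\infty,0)$, $z$ is bounded and $w\in H^1$. So $z^-$ exists and~\eqref{eq:mass} holds. On $(0,\infty)$, the inequality $\Theta'\le2\kappa\Theta$ gives $|w|\le Ce^{\kappa x}$. Hence $wu$ is integrable, $z^+$ exists, and for some $\alpha\in\R$,
\begin{equation}\label{eq:w1}
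w=\alpha e^{\kappa x}+w_1,\qquad w_1(x)=\int_x^\infty e^{\kappa(x-y)}\theta(y)\,dy.
\end{equation}
Since $\theta$ decays exponentially, $w\in\mathcal X$.

Let $m=\mathrm{diag}(m_j)$ and $\zeta=\frac c2u'\cdot z$. From $u''=(\kappa^2+m-V)u$ we get
\[
w'=\kappa w-\theta,\qquad\theta'=\zeta+\frac c2\rho w,\qquad
\zeta'=(\kappa^2-V)\theta+\frac c2\,u\cdot mz+\frac c4\rho'w,
\]
and $(z\cdot mz)'=2w\,u\cdot mz$. These relations give
\[
\Big(2w\zeta-2\kappa w\theta+\theta^2-\frac c2z\cdot mz\Big)'
=2\kappa(\theta^2-Vw^2)+\Big(V-\frac c2\rho\Big)(w^2)'+\frac c2\rho'w^2.
\]
Equivalently,
\[
\Big(2w\zeta-2\kappa w\theta+\theta^2-\Big(V-\frac c2\rho\Big)w^2-\frac c2z\cdot mz\Big)'=2\kappa(\theta^2-Vw^2)-\eta'w^2.
\]
The right side is integrable, since $|\eta'|\le CV$ by Lemma~\ref{lem:pointwise}. In the bracket, all the terms but the last are integrable, so only the last one contributes at $\pm\infty$. Integrating and using $\int u_jw=z_j^+-z_j^-$, we obtain~\eqref{eq:exact}.
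\end{proof}

\begin{proposition}[Attraction]\label{prop:attraction}
There is an absolute constant $\delta_0>0$ such that, if $0<\delta<\delta_0$ and $\kappa\le(p-1)\kappa_N$, then $q(w)<0$ for some $w\in\mathcal X$.
\end{proposition}

\begin{proof}
If $\int Ve^{2\kappa x}=\infty$ we take $w=e^{\kappa x}$, so we assume that this integral is finite. Let $0<\tau<48^{-2}$ be a small absolute constant, to be fixed at the end. By Proposition~\ref{prop:multipliers}, applied to $u$ and $v$, we can choose $\delta_0=\delta_0(\tau)$ so that
\[
\delta\le\tau,\qquad\tau^{-\delta}\le2,\qquad\Big|\kappa-\frac14\Big|\le\frac\tau2,\qquad\Big|\kappa_j-\frac14\Big|\le\frac\tau2\quad\text{for all $j$}.
\]
In this proof, $C$ and the constants in $O(\cdot)$ are absolute.

\smallskip
\emph{Step 1: Choice of the trial function.}
Let $\rho_0=\max\rho$. Lemma~\ref{lem:pointwise} gives $48^{-2}\le\rho_0\le\frac18+O(\tau)$. We translate $u$ so that $0$ is the largest point where $\rho=\tau$. We choose $c=(p-1)\rho_0^{-\delta}=1+O(\tau)$, so that
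\begin{equation}\label{eq:eta}
\eta'=c\rho'\big((\rho_0/\rho)^\delta-1\big).
\end{equation}
For $0<s\le1$ we have $s^{1-\delta}-s\le\delta s^{1-\delta}\log(1/s)\le\delta/(e(1-\delta))$. Since $1/e<3/8$, it follows for small $\tau$ that
\begin{equation}\label{eq:etamax}
\eta'\le\frac{2c\kappa_1\rho_0\,\delta}{e(1-\delta)}\le\frac38\cdot\frac\delta{16}\qquad\text{on }\R.
\end{equation}

The solutions of~\eqref{eq:ODE} form a space of dimension $N+1$. We can therefore choose a non-zero solution with
\[
z^-=\frac35\,z^+.
\]
The assumption $\kappa\le(1-\delta)\kappa_N$ gives $m_j\ge\delta(2-\delta)\kappa_N^2=\frac\delta8(1+O(\tau))$. Hence the sum in~\eqref{eq:exact} is
\begin{equation}\label{eq:boundary}
\Big(\frac{8\kappa}{25}-\frac{8c}{25}\Big)\sum_jm_j(z_j^+)^2\le-\frac\delta{16}\Big(\frac{12}{25}-C\tau\Big)|z^+|^2.
\end{equation}

\smallskip
\emph{Step 2: The tail of $u$.}
On $[0,\infty)$ we have $V\le\tau^{1-\delta}\le2\tau<\kappa_N^2$. Hence $u_j^2$ is convex there. As it tends to $0$, it is decreasing and does not vanish. The function $y_j=-u_j'/u_j\ge0$ solves $y_j'=y_j^2-\kappa_j^2+V$. It must stay in $[(\kappa_j^2-2\tau)^{1/2},\kappa_j]$, because otherwise it would blow up or become negative. In particular,
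\[
-\frac{\rho'}\rho=\frac12+O(\tau)\quad\text{on }[0,\infty),\qquad\int_0^\infty V=O(\tau).
\]
Integrating the equation for $y_j$ gives $\int_0^\infty(\kappa_j^2-y_j^2)=O(\tau)$, whence
\begin{equation}\label{eq:tail}
u_j(x)=u_j(0)e^{-\kappa_jx}\big(1+O(\tau)\big),\qquad x\ge0.
\end{equation}
Moreover, \eqref{eq:eta} and $(\rho_0/\rho)^\delta-1\ge\delta\log(\tau/\rho)$ imply
\begin{equation}\label{eq:etatail}
\eta'(x)\le-\frac\delta4(1-C\tau)\,x\rho(x),\qquad x\ge0.
\end{equation}

\smallskip
\emph{Step 3: The tail of $w$.}
With $\alpha$ as in~\eqref{eq:w1}, define $b\in\R^N$ and $\Lambda\ge0$ by
\[
b_j=\frac{\alpha u_j(0)}{\kappa_j-\kappa},\qquad\Lambda^2=|z^+|^2+|b|^2.
\]
Let $\bar z=\sup_{x\ge0}|z(x)|<\infty$. Since $\rho$ decreases on $[0,\infty)$, we have $|w_1|\le C\bar z\sqrt\rho$ there, and so $\int_0^\infty|u||w_1|\le C\tau\bar z$. By~\eqref{eq:tail},
\[
z_j^+-z_j(x)=b_je^{-(\kappa_j-\kappa)x}\big(1+O(\tau)\big)+\int_x^\infty u_jw_1,\qquad x\ge0.
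\]
For small $\tau$ this gives $\bar z\le C\Lambda$, and then
\begin{equation}\label{eq:z0}
|z(0)-(z^+-b)|\le C\tau\Lambda.
\end{equation}
From $\rho(0)=\tau$ and $0<\kappa_j-\kappa\le\tau$ we get $\alpha^2\le\tau|b|^2$. Therefore
\begin{equation}\label{eq:w0}
w(0)^2\le C\tau\Lambda^2.
\end{equation}
In particular $\Lambda\ne0$, since otherwise $(w,z)$ would vanish at $0$, hence everywhere. Finally,
\[
\int_0^\infty x\rho\,\alpha^2e^{2\kappa x}=\frac{|b|^2}4\big(1+O(\tau)\big),\qquad\int_0^\infty x\rho\,w_1^2\le C\tau^2\Lambda^2.
\]
With~\eqref{eq:etatail} and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:right}
\int_0^\infty\eta'w^2\le-\frac\delta{16}\big(|b|^2-C\tau\Lambda^2\big).
\end{equation}

\smallskip
\emph{Step 4: Conclusion.}
We have $c/(4\kappa)=1+O(\tau)$. So~\eqref{eq:mass}, \eqref{eq:etamax}, \eqref{eq:z0} and~\eqref{eq:w0} give
\[
\int_{-\infty}^0\eta'w^2\le\frac\delta{16}\Big(\frac38|z^+-b|^2-\frac38\cdot\frac9{25}|z^+|^2+C\tau\Lambda^2\Big).
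\]
We insert this bound, \eqref{eq:boundary} and~\eqref{eq:right} in~\eqref{eq:exact}, and arrive at
\[
\frac{32\kappa}\delta\,q(w)\le-\Big(\frac6{25}|z^+|^2+\frac34\,z^+\cdot b+\frac58|b|^2\Big)+C\tau\Lambda^2.
\]
Since $\frac6{25}\cdot\frac58=\frac3{20}>\frac9{64}=(\frac38)^2$, the bracket is at least $\Lambda^2/C$. Hence $q(w)<0$ if $\tau$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1D}}\label{sec:end}
We know that $J(1)$ has a minimiser. By~(F2) and induction, it suffices to prove that $J(N+M)<J(N)+J(M)$ whenever $J(N)$ and $J(M)$ have minimisers. We order them so that $\kappa_M'\le\kappa_N$.

Let first $2-\delta_0<p<2$. If $\kappa_M'>(p-1)\kappa_N$ we use~(F4). Otherwise we use Propositions~\ref{prop:criterion} and~\ref{prop:attraction}.

Let now $s:=p-1\le2/3$. We show that~(F4) always applies. Set
\[
E=\max_{r>0}\Big(\frac{r^s}p-3r^2\Big),\qquad\text{so that}\qquad\max_{r>0}\Big(\frac{\beta r^s}p-3r^2\Big)=\beta^{\frac2{2-s}}E\quad(\beta>0).
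\]
Every orthonormal system satisfies $\int|u'|^2-\frac12\int\rho^2\ge-N/48$, by~\cite[Thm.~7]{FGL}. After optimising over dilations, this reads $\int|u'|^2\ge3Nr^2$ with $r=N^{-1}\int\rho^2$. Jensen's inequality gives $\int\rho^p\le Nr^s$. Hence $|J(N)|\le NE$, and by~\eqref{eq:Fermi},
\begin{equation}\label{eq:ratio}
\Big(\frac{\kappa_M'}{\kappa_N}\Big)^2\ge\frac{2-s}{2+s}\,\frac{|J(1)|}E.
\end{equation}
To estimate $J(1)$ we use the trial function $\sqrt\sigma$, where $\sigma(x)=\frac{3r}2\cosh^{-2}(3rx)$ and $r>0$ is arbitrary. It satisfies
\[
\int\sigma=1,\qquad\int|(\sqrt\sigma)'|^2=3r^2,\qquad\int\sigma^2=r,\qquad\Big(\int\sigma^{3/2}\Big)^2=\frac{3\pi^2}{32}\,r.
\]
If $s\le1/2$, the bound $\sigma\le3r/2$ gives $\int\sigma^p\ge(2/3)^{1-s}r^s$. So $|J(1)|\ge2E/3$, and the right side of~\eqref{eq:ratio} is at least $2/5>s^2$.

If $1/2\le s\le2/3$, Jensen's inequality gives $\int\sigma^p\ge(3\pi^2r/32)^s$. Since $2s/(2-s)\le1$, we get $|J(1)|\ge3\pi^2E/32$. The right side of~\eqref{eq:ratio} is then at least $3\pi^2/64>4/9\ge s^2$.\qed

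\subsection{Proof of Theorem~\ref{thm:clusters}}
As in~\cite{GLN}, we split $N$ repeatedly until $N=n_1+\dots+n_k$ with $n_i\in\cN$ and $J(N)=\sum_iJ(n_i)$. Subadditivity forces $J(n_i+n_j)=J(n_i)+J(n_j)$ for $i\ne j$. Choose a minimiser for each $J(n_i)$, and order their last rates as $\kappa^{(1)}\ge\dots\ge\kappa^{(k)}$. By~(F4), $\kappa^{(i+1)}\le(p-1)\kappa^{(i)}$. By~\eqref{eq:Fermi} and~(F1), all these rates lie in a compact subset of $(0,\infty)$ depending only on $d$ and $p$. Since $p<2$, we obtain $k\le K(d,p)$. Counting the possible sums gives $X\le(\#(\cN\cap[1,X])+1)^K$.\qed

\section{Even dimensions: proof of Theorem~\ref{thm:even}}
Let $\mathcal K$ be the set of all $u\in H^1(\R^d,\C^N)$ whose Gram matrix $(\langle u_j,u_k\rangle)$ is at most the identity, and whose density $\rho_u=|u|^2$ is invariant under $x\mapsto e^{i\theta}x$. For $u\in\mathcal K$, the operator $\gamma_u=\sum_j|u_j\rangle\langle u_j|$ satisfies $0\le\gamma_u\le1$ and $\Tr\gamma_u\le N$.

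\subsubsection*{Step 1: $\cE$ has a minimiser on $\mathcal K$}
By the Gagliardo--Nirenberg inequality and $p<1+2/d$, a minimising sequence $u^{(n)}$ is bounded in $H^1$. Up to a subsequence it converges to some $u$ weakly in $H^1$, in $L^2_{\rm loc}$ and almost everywhere. The limit belongs to $\mathcal K$.

The orbit of a point $y$ is a circle of radius $|y|$. By invariance of the densities,
\[
\int_{B(y,1)}\big(|u^{(n)}|^2+|u|^2\big)\le\frac{CN}{|y|}\qquad\text{for }|y|\ge1.
\]
Hence $\sup_y\|u^{(n)}-u\|_{L^2(B(y,1))}\to0$. For a sequence bounded in $H^1$, this implies $u^{(n)}\to u$ in $L^{2p}(\R^d)$, by Lions' lemma~\cite[Lem.~I.1]{Lions84}. So $u$ minimises $\cE$ on $\mathcal K$.

\subsubsection*{Step 2: Passing to eigenfunctions}
Let $H=-\Delta-\rho_u^{p-1}$. The potential belongs to $L^{p/(p-1)}$ with $p/(p-1)>1+d/2$, so the negative spectrum of $H$ is discrete. Since $H$ commutes with the circle action, each negative eigenspace has an orthonormal basis of functions satisfying $f(e^{i\theta}x)=e^{im\theta}f(x)$ for some $m\in\Z$. The modulus of each of them is invariant.

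Let $n$ be the minimum of $N$ and the number of negative eigenvalues. Take such eigenfunctions $v_1,\dots,v_n$ for the $n$ lowest eigenvalues, and set $v=(v_1,\dots,v_n,0,\dots,0)$. Then $v\in\mathcal K$, and $\Tr(H\gamma_v)\le\Tr(H\gamma_u)$ by the min-max principle. On the other hand,
\[
\cE(v)-\cE(u)=\Tr H(\gamma_v-\gamma_u)-\frac1p\int_{\R^d}\Big(\rho_v^p-\rho_u^p-p\rho_u^{p-1}(\rho_v-\rho_u)\Big).
\]
The left side is non-negative, and $t\mapsto t^p$ is strictly convex. Hence $\rho_v=\rho_u$ and $v$ is also a minimiser. Thus $v_1,\dots,v_n$ are the $n$ lowest eigenfunctions of $-\Delta-\rho_v^{p-1}$.

\subsubsection*{Step 3: $n=N$}
Assume that $n<N$, and fix an $N$-dimensional space of radial functions in $C_c^\infty(\R^d,\C)$. For every $a>0$ it contains a normalised $\phi$ such that $\phi_a=a^{d/2}\phi(a\,\cdot)$ is orthogonal to $v_1,\dots,v_n$. Then $\tilde v=(v_1,\dots,v_n,\phi_a,0,\dots,0)\in\mathcal K$. We use $(s+t)^p\ge s^p+t^p$ and the equivalence of norms in finite dimension to obtain
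\[
\cE(\tilde v)\le\cE(v)+Ca^2-C^{-1}a^{d(p-1)},
\]
with $C$ independent of $a$. Since $d(p-1)<2$, this contradicts the minimality of $v$ for small $a$.

So $n=N$, and $v$ is an orthonormal solution of~\eqref{eq:NLS} whose multipliers are the $N$ lowest eigenvalues, all negative. The first one is simple by the Perron--Frobenius theorem.\qed

\begin{thebibliography}{CGLW26}

\bibitem[BK13]{BK} J.~Bourgain and A.~Klein, \emph{Bounds on the density of states for Schr\"odinger operators}, Invent. Math. 194 (2013), 41--72.

\bibitem[CGLW26]{CGLW} B.~Chen, Y.~Guo, Y.~Luo and J.~Wei, \emph{Cubic nonlinear Schr\"odinger systems and orthonormal fermionic ground states in $\R$}, arXiv:2610.17941.

\bibitem[EF91]{EF} A.~Eden and C.~Foias, \emph{A simple proof of the generalized Lieb--Thirring inequalities in one-space dimension}, J. Math. Anal. Appl. 162 (1991), 250--254.

\bibitem[FGL21a]{FGL} R.~L. Frank, D.~Gontier and M.~Lewin, \emph{The nonlinear Schr\"odinger equation for orthonormal functions II: Application to Lieb--Thirring inequalities}, Comm. Math. Phys. 384 (2021), 1783--1828.

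\bibitem[FGL21b]{FGL2} R.~L. Frank, D.~Gontier and M.~Lewin, \emph{Optimizers for the finite-rank Lieb--Thirring inequality}, arXiv:2109.05984.

\bibitem[GLN21]{GLN} D.~Gontier, M.~Lewin and F.~Q. Nazar, \emph{The nonlinear Schr\"odinger equation for orthonormal functions: Existence of ground states}, Arch. Ration. Mech. Anal. 240 (2021), 1203--1254; arXiv:2002.04963.

\bibitem[LT76]{LT} E.~H. Lieb and W.~E. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem[Lio82]{Lions82} P.-L. Lions, \emph{Sym\'etrie et compacit\'e dans les espaces de Sobolev}, J. Funct. Anal. 49 (1982), 315--334.

\bibitem[Lio84]{Lions84} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

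\bibitem[Mel88]{Mel} V.~K. Mel'nikov, \emph{Integration method of the Korteweg--de Vries equation with a self-consistent source}, Phys. Lett. A 133 (1988), 493--496.

\bibitem[OAI26]{OAI} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[RS26]{RS} L.~Read and M.~R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

\end{thebibliography}

\end{document}
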